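\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assu}[theorem]{Assumption}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[The range of elliptic and parabolic regularity]{The range of elliptic and parabolic $W^{1,p}$-regularity for divergence operators with mixed boundary conditions}
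\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35J57, 35K51, 42B37}
\keywords{mixed boundary conditions, measurable coefficients, Gr\"oger's theorem, maximal parabolic regularity, Agmon estimates}

\begin{abstract}
If the Laplacian with mixed boundary conditions is invertible in $W^{1,p}$ for $|\frac1p-\frac12|<\delta$, then every elliptic or parabolic system with measurable coefficients of ellipticity $K$ is invertible for $|\frac1p-\frac12|<\delta/K$. The factor $1/K$ is optimal. The Dirichlet part may be any $(d-1)$-set. Near the Neumann part the boundary is of class $C^1$, or Lipschitz at the price of an explicit further restriction on $p$. The proof rests on energy estimates whose weights are powers of a quotient of two Green potentials.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we compare arbitrary divergence operators with the Laplacian on the same domain and under the same mixed boundary conditions. The outcome is a sharp quantitative form of Gr\"oger's regularity theorem, for elliptic as well as for non-autonomous parabolic systems.

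Mixed boundary conditions and discontinuous coefficients often occur together: a semiconductor device, for instance, consists of several materials and is contacted on a part of its surface only. Gr\"oger \cite{Gr} proved that
\begin{equation}\label{e-intro}
 -\nabla\cdot\mu\nabla+1:W^{1,p}_D(\Omega)\to W^{-1,p}_D(\Omega)
\end{equation}
is an isomorphism for $p$ near $2$ whenever $\mu$ is bounded and elliptic. Haller-Dintelmann, Jonsson, Knees and Rehberg \cite{HJKR} extended this to non-Lipschitz domains, to systems, and to Dirichlet parts $D$ that are merely $(d-1)$-sets, by means of interpolation and Sneiberg's theorem \cite{Sn}. See \cite{BMMM,BE} for further geometric settings and \cite{DER} for time dependent coefficients. These are perturbation arguments, and the interval they produce depends on operator norms that are hardly ever known. In nonlinear problems, however, the size of the interval is decisive, cf.\ \cite{DKR}.

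Precise intervals are known if only one of the two difficulties is present. For the Laplacian, $|\frac1p-\frac12|\le\frac16$ is admissible for the Dirichlet problem on every Lipschitz domain \cite{JK}, and $|\frac1p-\frac12|<\frac14$ is the optimal range for smooth mixed problems \cite{Sha,CDL}. Both results persist for real symmetric coefficients of vanishing mean oscillation \cite{She,CDL}. For measurable coefficients with $K^{-1}\le\mu\le K$ and no boundary, the question goes back to Meyers \cite{Me}. In the plane the answer is $|\frac1p-\frac12|<\frac1{2K}$, by Astala's theorem \cite{As,LN}. Iwaniec and Sbordone \cite{IS} reduced the same statement in higher dimensions to the norm of a singular integral. That norm has recently become accessible through the solution of Iwaniec's conjecture on the Beurling--Ahlfors transform \cite{AAB}, whose method extends to all dimensions. We know of no comparable result for measurable coefficients together with a rough boundary in dimension $d\ge3$.

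Our setting is as follows. Of $D$ we only require Hardy's inequality. For the Neumann part we use charts of some distortion $\kappa\ge1$. One can take $\kappa$ arbitrarily close to $1$ for $C^1$-domains and for cuboids, and no charts are needed for the pure Dirichlet problem. Let $\delta$ be the supremum of $|\frac1q-\frac12|$ over those $q$ for which \eqref{e-intro} is an isomorphism in the case $\mu=1$, $p=q$. We prove that \eqref{e-intro} is an isomorphism for every $\mu$ of ellipticity $K$ as soon as
\begin{equation}\label{e-law}
 \Bigl|\frac1p-\frac12\Bigr|<\frac1K\,\min\Bigl\{\delta,\frac1{2\kappa}\Bigr\}.
\end{equation}
For $\kappa\to1$ the right hand side becomes $\delta/K$. The coefficients may be complex and non-symmetric, and they may belong to a system. In the same range the operator generates an analytic semigroup on $W^{-1,p}_D(\Omega)$, and maximal parabolic $L^p$-regularity holds even if $\mu$ depends measurably on time.

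Let us mention two consequences. For the Dirichlet problem on a Lipschitz domain, all $p\in[\frac{6K}{3K+1},\frac{6K}{3K-1}]$ are admissible, whatever the dimension and the Lipschitz constant. For the smooth mixed problem the exact range is $]\frac{4K}{2K+1},\frac{4K}{2K-1}[$. In particular, some $p>3$ works for all symmetric coefficients of a given contrast if and only if this contrast is less than $9/4$.

The main tool is a family of weighted $L^2$-estimates. If $U$ and $V$ are positive supersolutions of the forward and the backward heat equation, then the energy estimate for $\mu$ survives the insertion of the weight $(V/U)^s$ for all $0<s<1/K$. Here we combine Agmon's method \cite{Ag} with a parabolic form of the supersolution construction of Hardy weights \cite{DFP}. Next, the iteration algorithm of Rubio de Francia \cite{CJR} converts invertibility of the Laplacian in $W^{1,q}$ into enough pairs $U,V$ to test an $L^p$-norm. This controls how the energy is distributed among Whitney cylinders. Inside each cylinder we need the sharp interior estimate. We claim no novelty for that step, which is a parabolic variant of the bound in \cite{AAB}. We include a proof, based on the obstacle decomposition of Ouyang, Spector and Stockdale \cite{OSS}, compare also \cite{BSD}, and on Burkholder's function \cite{Bu} in the form used in \cite{BM}.

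Section~\ref{s-prelim} fixes the setting. The weighted estimates are proved in Section~\ref{s-weights}, and the interior estimate in Section~\ref{s-local}. Section~\ref{s-reg} contains the regularity theorems and shows that they are optimal. Section~\ref{s-appl} treats concrete geometries and nonlinear operators.

\section{Notation, Preliminaries}\label{s-prelim}

Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded domain, $D\subset\partial\Omega$ is closed, and $\Gamma:=\partial\Omega\setminus D$. We put
\[
 \rho(x):=\min\{1,\dist(x,D)\},\qquad \theta(p):=\Bigl|\frac1p-\frac12\Bigr|,
\]
with $\rho\equiv1$ if $D=\emptyset$. Unless they are declared to be scalar, functions take values in $\C^m$ and their gradients in $\C^{m\times d}$. Both spaces carry the Euclidean inner product $a\cdot\overline b$. The letter $c$ denotes constants, and $\approx$ means comparability up to such constants.

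\begin{definition}
Let $C^\infty_D$ consist of the restrictions to $\Omega$ of smooth functions on $\R^d$ whose support does not meet $D$. For $p\in{]1,\infty[}$, its closure in $W^{1,p}(\Omega)$ is denoted by $W^{1,p}_D$. The space of continuous antilinear forms on $W^{1,p'}_D$ is denoted by $W^{-1,p}_D$.
\end{definition}

The next two assumptions are in force in the whole paper.

\begin{assu}\label{a-hardy}
For each $p\in{]1,\infty[}$, Hardy's inequality $\|u/\rho\|_{L^p(\Omega)}\le c\|u\|_{W^{1,p}(\Omega)}$ holds on $W^{1,p}_D$.
\end{assu}

\begin{assu}\label{a-chart}
There are $\kappa\ge1$ and $c_0\in{]0,\frac12]}$ such that, for each $x\in\Omega$, the ball $B=B(x,c_0\rho(x))$ admits a map $\Phi:B\to\R^d$ with the following properties.
\begin{enumerate}
\item $\kappa^{-1/2}|y-z|\le|\Phi(y)-\Phi(z)|\le\kappa^{1/2}|y-z|$ for all $y,z\in B$.
\item $|\det\Phi'|$ is almost everywhere constant.
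\item $\Phi(B\cap\Omega)=\Phi(B)\cap O$, where $O=\{y:y_1>0,\dots,y_l>0\}$ is an orthant, $0\le l\le d$.
\end{enumerate}
We call $\Gamma$ \emph{flat} if this holds for every $\kappa>1$, with $c_0$ depending on $\kappa$.
\end{assu}

\begin{rem}\label{r-geom}
\begin{enumerate}
\item If $B$ does not meet $\Gamma$, then $B\subset\Omega$, and one takes the identity and $l=0$. In particular, $\Gamma=\emptyset$ is flat.
\item Let $D$ be empty or a $(d-1)$-set, that is, $\mathcal H_{d-1}(D\cap B(x,r))\approx r^{d-1}$ for $x\in D$ and $r\le1$. Suppose that near each point of $\overline\Gamma$, in suitable Cartesian coordinates, $\Omega$ is an orthant or the region above the graph of an $\ell$-Lipschitz function. Then Assumption~\ref{a-hardy} holds by \cite[Thm.~3.2]{EHR}. Assumption~\ref{a-chart} holds with $\kappa=(1+\ell)^2$: cover $\overline\Gamma$ by finitely many such neighbourhoods, choose $c_0$ small, and flatten the graphs by vertical shears. Thus $\Gamma$ is flat for $C^1$-domains and for cuboids, however irregular the interface between $D$ and $\Gamma$ may be.
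\end{enumerate}
\end{rem}

\begin{lemma}\label{l-member}
A function $u\in W^{1,p}(\Omega)$ belongs to $W^{1,p}_D$ if and only if $u/\rho\in L^p(\Omega)$. The embedding $W^{1,p}_D\hookrightarrow L^p(\Omega)$ is compact.
\end{lemma}

\begin{proof}
Necessity is Assumption~\ref{a-hardy}. Let $u/\rho\in L^p(\Omega)$, and let $\zeta$ be smooth with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty[$. Then $\zeta(n\rho)u\to u$ in $W^{1,p}(\Omega)$, so we may assume that $u$ vanishes near $D$. By a partition of unity we may further assume that $u$ vanishes outside a compact subset of one ball $B$ from Assumption~\ref{a-chart}. Reflection in the chart and a cut-off extend $u$ to an element of $W^{1,p}(\R^d)$ with compact support in $B$, and this can be mollified. Compactness follows from Rellich's theorem for these extensions, since $\|u\|_{L^p(\{\rho<\eta\})}\le c\eta\|u\|_{W^{1,p}(\Omega)}$.
\end{proof}

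We measure ellipticity in the following way.

\begin{definition}
For $K\ge1$ put $K_\pm:=\frac12(K\pm K^{-1})$. A linear map $\mu$ on $\C^{m\times d}$ is \emph{of class $K$} if $\|\mu-K_+\|\le K_-$. A measurable coefficient function is of class $K$ if almost all its values are.
\end{definition}

For Hermitian $\mu$ this means $K^{-1}\le\mu\le K$. Since $K_+^2-K_-^2=1$, the condition is in general equivalent to
\begin{equation}\label{e-dist}
 |\xi|^2+|\mu\xi|^2\le2K_+\re(\mu\xi\cdot\overline\xi),\qquad \xi\in\C^{m\times d}.
\end{equation}
Hence every bounded coefficient function with $\re(\mu\xi\cdot\overline\xi)\ge\mu_\bullet|\xi|^2$, $\mu_\bullet>0$, is of some class $K$.

\begin{lemma}\label{l-alg}
A map $\mu$ is of class $K$ if and only if
\begin{equation}\label{e-ab}
 \re\bigl(\mu(a-b)\cdot\overline{(a+b)}\bigr)\ge K^{-1}|a|^2-K|b|^2,\qquad a,b\in\C^{m\times d}.
\end{equation}
In this case $\mu^*$ is of class $K$, one has $\|(\mu-1)(\mu+1)^{-1}\|\le\frac{K-1}{K+1}$, and $P^*\mu P$ is of class $\kappa K$ whenever $\kappa^{-1}\le P^*P\le\kappa$.
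\end{lemma}

\begin{proof}
With $\xi=a-b$ and $\eta=a+b$, inequality \eqref{e-ab} reads $\re((\mu-K_+)\xi\cdot\overline\eta)\ge-\frac12K_-(|\xi|^2+|\eta|^2)$. It holds for all $\xi,\eta$ exactly if $\|\mu-K_+\|\le K_-$. The claim on $\mu^*$ is obvious, and the one on $P^*\mu P$ follows from \eqref{e-ab}. Finally, \eqref{e-dist} can be rewritten as $|\mu\xi-\xi|^2\le\frac{K_+-1}{K_++1}|\mu\xi+\xi|^2$, and $\frac{K_+-1}{K_++1}=\bigl(\frac{K-1}{K+1}\bigr)^2$.
\end{proof}

\begin{definition}\label{d-delta}
For a coefficient function $\mu$ on $\Omega$ we define $\calA_\mu:W^{1,p}_D\to W^{-1,p}_D$ by $\langle\calA_\mu u,v\rangle:=\int_\Omega\mu\nabla u\cdot\nabla\overline v$. For $\mu=1$ we write $-\Delta$, and we set
\[
 \delta=\delta(\Omega,D):=\sup\bigl\{\theta(q):q\ge2,\ 1-\Delta:W^{1,q}_D\to W^{-1,q}_D\text{ is an isomorphism}\bigr\}.
\]
\end{definition}

One has $\delta\le\frac12$, and $\delta>0$ if $D$ is a $(d-1)$-set as in Remark~\ref{r-geom}(2), see \cite[Thm.~5.6]{HJKR}. By Lemma~\ref{l-member}, the Fredholm alternative and duality, the invertibility of $\calA_\mu+\sigma$ does not depend on $\sigma>0$; for $D=\partial\Omega$ one may include $\sigma=0$. So $\mu$ may be multiplied by a positive constant, and a Hermitian $\mu$ with spectrum in $[\mu_\bullet,\mu^\bullet]$ counts as being of class $K=(\mu^\bullet/\mu_\bullet)^{1/2}$.

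We turn to the parabolic setting. Let $\Sigma:=\R\times\Omega$, let $\mu$ be of class $K$ on $\Sigma$, and put
\[
 \E_p:=L^p(\R;W^{1,p}_D)\cap W^{1,p}(\R;W^{-1,p}_D),\qquad \calP_\mu:=\partial_t+\calA_{\mu(t,\cdot)}+1 .
\]
Mollification in time shows that $W^{1,p}(\R;W^{1,p}_D)$ is dense in $\E_p$ and that one may integrate by parts in $t$ between $\E_p$ and $\E_{p'}$. By the Hahn--Banach theorem, each $f\in L^p(\R;W^{-1,p}_D)$ has the form
\[
 v\mapsto\int_\Sigma F_0\cdot\overline v+F\cdot\nabla\overline v,\qquad\text{in short}\quad f=F_0-\nabla\cdot F,
\]
where $\|(F_0,F)\|_{L^p(\Sigma)}$ is comparable to the norm of $f$. By Lions' theorem \cite{LM}, $\calP_\mu:\E_2\to L^2(\R;W^{-1,2}_D)$ is an isomorphism. We call $u=\calP_\mu^{-1}f\in\E_2$ the \emph{energy solution}. It is causal: if $f=0$ for $t<t_0$, then $u=0$ for $t<t_0$.

For $z=(t,x)\in\Sigma$ and $0<a\le c_0$ consider the cylinder
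\[
 Q(z,a):={]t-a^2\rho(x)^2,t+a^2\rho(x)^2[}\times\bigl(B(x,a\rho(x))\cap\Omega\bigr).
\]
On it, $\rho$ lies between $\frac12\rho(x)$ and $\frac32\rho(x)$. By Assumption~\ref{a-chart} its measure is comparable to $(a\rho(x))^{d+2}$. Put $c_1:=c_0/(2\kappa)$, choose a maximal disjoint family of cylinders $Q(z_j,c_1/8)$, $z_j=(t_j,x_j)$, and write
\[
 Q_j:=Q(z_j,c_1),\qquad Q_j^*:=Q(z_j,c_0),\qquad \rho_j:=\rho(x_j).
\]
Then the $Q_j$ cover $\Sigma$, one has $|Q_j|\approx|Q_j^*|\approx\rho_j^{d+2}$, and each $Q_j^*$ meets a bounded number of the $Q_i^*$. For sequences we use the norms $\|\alpha\|_q:=(\sum_j|Q_j||\alpha_j|^q)^{1/q}$ and denote the corresponding spaces by $\ell^q$.

Each $Q_j^*$ can be brought into a standard position. Let $C_R:={]-R^2,R^2[}\times B(0,R)$, let $\Phi$ and $O$ belong to $x_j$, and let $r_j:=\kappa^{-1/2}c_0\rho_j\le1$. The image of $\Phi$ contains $B(\Phi(x_j),r_j)$. The folding $\pi$, which replaces $y_1,\dots,y_l$ by their absolute values, maps this ball into itself. Hence we can define
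\[
 \Psi_j(\tau,y):=\bigl(t_j+r_j^2\tau,\ \Phi^{-1}(\pi(\Phi(x_j)+r_jy))\bigr),\qquad(\tau,y)\in C_1 .
\]
Up to null sets, $\Psi_j$ maps $C_1$ into $Q_j^*$ and is at most $2^d$-to-one. Its Jacobian is comparable to $|Q_j|$, and $\Psi_j(C_{1/2})\supset Q_j$.

\begin{lemma}\label{l-chart}
Let $u$ be the energy solution of $\calP_\mu u=F_0-\nabla\cdot F$. Then $\tilde u:=u\circ\Psi_j$ is a weak solution in $C_1$ of
\[
 \partial_\tau\tilde u-\nabla\cdot\tilde\mu\nabla\tilde u+r_j^2\tilde u=r_j^2\,F_0\circ\Psi_j-r_j\nabla\cdot\tilde F,
\]
where $\tilde\mu$ is of class $\kappa K$ and $|\tilde F|\le\kappa^{1/2}|F\circ\Psi_j|$. If $m=1$ and $\mu=1$, then $\tilde\mu$ is real and symmetric.
\end{lemma}

\begin{proof}
The coordinate hyperplanes cut $C_1$ into at most $2^d$ pieces on which $\Psi_j$ is injective. The restriction of a test function on $C_1$ to one piece, transported by $\Psi_j$ and extended by zero, is a Sobolev function on $\Sigma$ that vanishes near $D$. It is admissible by Lemma~\ref{l-member}. Now add the resulting identities and change variables; the constant Jacobian cancels. One obtains $\tilde\mu=P^*(\mu\circ\Psi_j)P$ and $\tilde F=P^*(F\circ\Psi_j)$, where $P$ is right multiplication by the product of $\Phi'$ with an orthogonal matrix. Lemma~\ref{l-alg} completes the proof.
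\end{proof}

\section{Weighted estimates}\label{s-weights}

In this section we estimate how the energy of a solution is distributed among the cylinders $Q_j$. The Laplacian enters through a single property of its Green operator: for some $q>2$ and all scalar $f\in C_c(\Omega)$,
\begin{equation}\label{e-green}
 \|\rho^{-1}(1-\Delta)^{-1}f\|_{L^q(\Omega)}\le c\,\|\rho f\|_{L^q(\Omega)}.
\end{equation}
This holds if $1-\Delta:W^{1,q}_D\to W^{-1,q}_D$ is an isomorphism. Indeed, Hardy's inequality for $q'$ gives $\|f\|_{W^{-1,q}_D}\le c\|\rho f\|_{L^q}$, and Hardy's inequality for $q$ does the rest. For an energy solution $u$ we always abbreviate
\[
 h:=|\nabla u|+|u|/\rho .
\]
The following is the key result of the paper.

\begin{theorem}\label{t-key}
Suppose that \eqref{e-green} holds, and let $p>2$ satisfy $\theta(p)<\theta(q)/K$. Let $\mu$ be of class $K$ on $\Sigma$, and let $F_0,F$ be bounded with bounded support. Then the energy solution of $\calP_\mu u=F_0-\nabla\cdot F$ satisfies
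\[
 \sum_j|Q_j|\Bigl(\frac1{|Q_j|}\int_{Q_j}h^2\Bigr)^{p/2}\le c\,\|(F_0,F)\|_{L^p(\Sigma)}^p,
\]
with $c$ independent of $\mu$, $F_0$ and $F$.
\end{theorem}

The proof has two parts. We first exhibit a class of weights for which the energy estimate remains true, and then we show that this class is large enough.

\subsection{Quotients of Green potentials}

By Lemma~\ref{l-member}, the real functions in $W^{1,2}_D$ are stable under $u\mapsto u_+$ and $u\mapsto\min\{u,1\}$. So the scalar semigroup $e^{\tau\Delta}$ on $L^2(\Omega)$ is positive and $L^\infty$-contractive \cite[Ch.~4]{Ou}. The energy solutions of $(\pm\partial_t-\Delta+1)Z=f$ are given by
\[
 Gf(t):=\int_0^\infty e^{-\tau}e^{\tau\Delta}f(t-\tau)\,d\tau,\qquad G^*f(t):=\int_0^\infty e^{-\tau}e^{\tau\Delta}f(t+\tau)\,d\tau .
\]

\begin{proposition}\label{p-agmon}
Let $f,f^*\in C_c^\infty(\Sigma)$ be scalar and nonnegative, let $\eps>0$ and $0<s<1/K$, and put
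\[
 w:=\Bigl(\frac{G^*f^*+\eps}{Gf+\eps}\Bigr)^s .
\]
If $\mu$ is of class $K$ and $F_0,F\in L^2(\Sigma)$, then the energy solution of $\calP_\mu u=F_0-\nabla\cdot F$ satisfies
\begin{equation}\label{e-agmon}
 \int_\Sigma h^2w\le c\int_\Sigma(|F_0|^2+|F|^2)\,w .
\end{equation}
The constant depends only on $K$, $s$ and the constant in Hardy's inequality for the exponent $2$.
\end{proposition}

\begin{proof}
Put $U:=Gf+\eps$ and $V:=G^*f^*+\eps$. Since $G$ and $G^*$ commute with $\partial_t$, these are smooth functions of $t$ with values in $W^{1,2}(\Omega)$, and $U,V,\partial_tU,\partial_tV$ are bounded on $\Sigma$. Define
\[
 \psi:=\tfrac12(\log V-\log U),\qquad\phi:=\tfrac12(\log V+\log U).
\]
Then $w=e^{2s\psi}$, and $\psi$ and $\partial_t\psi$ are bounded.

\emph{Step 1: a Hardy inequality.} Fix $t$ and $v\in C_D^\infty$. By Lemma~\ref{l-member} we may test the equations for $Gf$ and $G^*f^*$ with $|v|^2/U$ and $|v|^2/V$, respectively. As $f,f^*,\eps\ge0$, this gives
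\begin{align*}
 \int_\Omega|\nabla\log U|^2|v|^2&\le\int_\Omega\nabla\log U\cdot\nabla|v|^2+(1+\partial_t\log U)|v|^2,\\
 \int_\Omega|\nabla\log V|^2|v|^2&\le\int_\Omega\nabla\log V\cdot\nabla|v|^2+(1-\partial_t\log V)|v|^2 .
\end{align*}
The mean of these two inequalities is
\[
 \int_\Omega(|\nabla\psi|^2+|\nabla\phi|^2)|v|^2\le\int_\Omega\nabla\phi\cdot\nabla|v|^2+(1-\partial_t\psi)|v|^2 .
\]
Since $\nabla\phi\cdot\nabla|v|^2\le|\nabla\phi|^2|v|^2+|\nabla v|^2$, we arrive at
\begin{equation}\label{e-hardypsi}
 \int_\Omega(|\nabla\psi|^2+\partial_t\psi)|v|^2\le\int_\Omega|\nabla v|^2+|v|^2 .
\end{equation}
Because $\partial_t\psi$ is bounded, Fatou's lemma extends \eqref{e-hardypsi} to all $v\in W^{1,2}_D$. Together with Lemma~\ref{l-member} it also shows that multiplication by $e^{s\psi(t,\cdot)}$ is bounded on $W^{1,2}_D$, uniformly in $t$.

\emph{Step 2: the energy estimate.} By Step 1, both $v:=e^{s\psi}u$ and $wu$ belong to $L^2(\R;W^{1,2}_D)$, and
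\[
 \re\int_\R\langle\partial_tu,wu\rangle\,dt=-\frac12\int_\Sigma|u|^2\partial_tw=-s\int_\Sigma|v|^2\partial_t\psi .
\]
Indeed, this is clear for $u\in W^{1,2}(\R;W^{1,2}_D)$, and all terms are continuous on $\E_2$. Put $a:=\nabla v$ and $b:=s\,v\otimes\nabla\psi$. Then
\[
 e^{s\psi}\nabla u=a-b,\qquad e^{-s\psi}\nabla(wu)=a+b .
\]
We test the equation with $wu$ and use \eqref{e-ab}:
\[
 \int_\Sigma K^{-1}|a|^2-K|b|^2+|v|^2-s|v|^2\partial_t\psi\le\re\int_\Sigma e^{s\psi}\bigl(F_0\cdot\overline v+F\cdot\overline{(a+b)}\bigr).
\]
By \eqref{e-hardypsi}, the left hand side is at least
\[
 \int_\Sigma(K^{-1}-s)|a|^2+(s^{-1}-K)|b|^2+(1-s)|v|^2 .
\]
All three coefficients are positive. So the Cauchy--Schwarz inequality bounds $\int_\Sigma|a|^2+|b|^2+|v|^2$ by the right hand side of \eqref{e-agmon}. It remains to note that $e^{s\psi}h=|a-b|+|v|/\rho$ and to apply Hardy's inequality to $v$.
\end{proof}

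\subsection{Construction of the potentials}

For the rest of this section we assume \eqref{e-green}.

\begin{lemma}\label{l-T}
The operator $T:=\rho^{-1}G\rho^{-1}$ extends from $\rho\,C_c^\infty(\Sigma)$ to a bounded positive operator on $L^q(\Sigma)$. Its adjoint on $L^{q'}(\Sigma)$ extends $\rho^{-1}G^*\rho^{-1}$ and is denoted by $T^*$.
\end{lemma}

\begin{proof}
For $f\in C_c^\infty(\Sigma)$ put $N(x):=\|f(\cdot,x)\|_{L^q(\R)}$. Minkowski's inequality and the positivity of $e^{\tau\Delta}$ give, for almost all $x$,
\[
 \|Gf(\cdot,x)\|_{L^q(\R)}\le\int_0^\infty e^{-\tau}(e^{\tau\Delta}N)(x)\,d\tau=\bigl((1-\Delta)^{-1}N\bigr)(x).
\]
Now apply \eqref{e-green} to $N$.
\end{proof}

We will use Moser's local maximum principle in the following form, see \cite{Mo} and \cite[Ch.~VI]{Li}. Let $\tilde\mu$ be real, symmetric and of class $\kappa$, let $\tau_1\in[-\frac14,1]$ and $M\ge0$. Let $W$ be a scalar weak solution of $\partial_\tau W-\nabla\cdot\tilde\mu\nabla W\le M$ in $C:={]-1,\tau_1[}\times B(0,1)$. Then
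\begin{equation}\label{e-moser}
 W\le c(d,\kappa)\bigl(\|W_+\|_{L^1(C)}+M\bigr)\quad\text{a.e. in }{]-\tfrac12,\tau_1[}\times B(0,\tfrac12).
\end{equation}
For a sequence $\alpha\ge0$ we write $J\alpha:=\sum_j\alpha_j1_{Q_j^*}$. Note that $\|J\alpha\|_{L^q(\Sigma)}\approx\|\alpha\|_q$.

\begin{lemma}\label{l-pointwise}
Let $0\le\alpha\in\ell^q$. Then, almost everywhere on $Q_j$,
\[
 c^{-1}\alpha_j\le TJ\alpha\le\frac c{|Q_j^*|}\int_{Q_j^*}TJ\alpha+c\sum_{i:\,Q_i^*\cap Q_j^*\ne\emptyset}\alpha_i .
\]
The same holds for $T^*$ and $0\le\alpha\in\ell^{q'}$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\alpha$ has finite support. Then $Z:=\rho\,TJ\alpha\ge0$ is the energy solution of $(\partial_t-\Delta+1)Z=J\alpha/\rho$. By Lemma~\ref{l-chart}, the function $Z_1:=e^{r_j^2\tau}Z\circ\Psi_j$ solves $\partial_\tau Z_1-\nabla\cdot\tilde\mu\nabla Z_1=g$ in $C_1$, where
\[
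 M_1:=c^{-1}\rho_j\alpha_j\le g\le c\rho_j\sum_{i:\,Q_i^*\cap Q_j^*\ne\emptyset}\alpha_i .
\]
So the upper bound follows from \eqref{e-moser}.

For the lower bound take $\tau_1\in[-\frac14,\frac14]$ and $\eta\in{]0,\frac14]}$, and consider $W:=M_1(\tau-\tau_1+\eta)-Z_1$. This is a subsolution with $M=0$. Since $Z_1\ge0$, we have $\|W_+\|_{L^1(C)}\le cM_1\eta^2$. Fix $\eta$, depending only on $d$ and $\kappa$, so small that \eqref{e-moser} yields $W\le M_1\eta/4$. Then $Z_1\ge M_1\eta/4$ on ${]\tau_1-\frac\eta2,\tau_1[}\times B(0,\frac12)$, and finitely many of these sets cover $C_{1/2}$. For $T^*$ one reverses time.
\end{proof}

\begin{proposition}\label{p-rubio}
For every $0\le\gamma\in\ell^q$ there is a sequence $\alpha\ge\gamma$ with $\|\alpha\|_q\le2\|\gamma\|_q$ and
\begin{equation}\label{e-UV}
 TJ\alpha\approx\alpha_j,\qquad T^*J(\alpha^{q-1})\approx\alpha_j^{q-1}\qquad\text{a.e. on }Q_j .
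\end{equation}
The constants are independent of $\gamma$ and $j$.
\end{proposition}

\begin{proof}
For $0\le\alpha\in\ell^q$ define
\[
 (R\alpha)_j:=\esssup_{Q_j}TJ\alpha+\Bigl(\esssup_{Q_j}T^*J(\alpha^{q-1})\Bigr)^{1/(q-1)} .
\]
Since $\|\alpha^{q-1}\|_{q'}=\|\alpha\|_q^{q-1}$, Lemmas~\ref{l-T} and~\ref{l-pointwise} give $\|R\alpha\|_q\le L\|\alpha\|_q$ for some $L>0$. The map $R$ is positively homogeneous and countably subadditive. For the second summand this is Minkowski's inequality with the exponent $q-1>1$, because $T^*J(\alpha^{q-1})=\sum_i\alpha_i^{q-1}T^*1_{Q_i^*}$. Therefore
\[
 \alpha:=\sum_{n=0}^\infty(2L)^{-n}R^n\gamma
\]
satisfies $\alpha\ge\gamma$, $\|\alpha\|_q\le2\|\gamma\|_q$ and $R\alpha\le2L\alpha$. The last inequality contains the upper bounds in \eqref{e-UV}. The lower bounds come from Lemma~\ref{l-pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-key}]
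Put $s:=\theta(p)/\theta(q)$. Then $0<s<1/K$ and $s(q-2)=q(1-\frac2p)$. Let $\gamma$ be a strictly positive sequence with $\|\gamma\|_q\le1$, take $\alpha$ from Proposition~\ref{p-rubio}, and set
\[
 U:=\rho\,TJ\alpha,\qquad V:=\rho\,T^*J(\alpha^{q-1}),\qquad w:=(V/U)^s .
\]
By \eqref{e-UV} we have $w\approx\alpha_j^{q(1-2/p)}$ on $Q_j$. Since $(p/2)'=(1-\frac2p)^{-1}$, it follows that
\begin{equation}\label{e-wnorm}
 \|w\|_{L^{(p/2)'}(\Sigma)}\le c .
\end{equation}

We claim that \eqref{e-agmon} holds for this weight. Choose nonnegative $f_n,f_n^*\in C_c^\infty(\Sigma)$ with $\rho f_n\to J\alpha$ in $L^q(\Sigma)$ and $\rho f_n^*\to J(\alpha^{q-1})$ in $L^{q'}(\Sigma)$. By Lemma~\ref{l-T} we may pass to a subsequence such that $Gf_n\to U$ and $G^*f_n^*\to V$ almost everywhere, and such that $G^*f_n^*\le V_0$ for some $V_0\in L^{q'}(\Sigma)$. Apply Proposition~\ref{p-agmon} to $f_n,f_n^*$. Let first $n\to\infty$ and then $\eps\to0$, using Fatou's lemma on the left and dominated convergence on the right. In the first limit the weights are dominated by $(1+V_0/\eps)^s$, in the second by $1+w$. Both functions are integrable over the support of the data. This proves the claim.

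Using the bounded overlap of the $Q_j$, H\"older's inequality and \eqref{e-wnorm}, we conclude that
\[
 \sum_j\gamma_j^{q(1-2/p)}\int_{Q_j}h^2\le c\int_\Sigma h^2w\le c\,\|(F_0,F)\|_{L^p(\Sigma)}^2 .
\]
The sequences $\gamma^{q(1-2/p)}$ run through all strictly positive elements of the unit ball of $\ell^{(p/2)'}$. Hence the theorem follows by duality.
\end{proof}

\section{The interior estimate}\label{s-local}

Within a single cylinder we need the following result.

\begin{proposition}\label{p-local}
Let $p>2$ with $\theta(p)<\frac1{2K}$, let $\mu$ be of class $K$ on $C_1$, and let $\sigma\in[0,1]$. If $u,\nabla u\in L^2(C_1)$ and $\partial_tu-\nabla\cdot\mu\nabla u+\sigma u=F_0-\nabla\cdot F$ in $C_1$, then
\[
 \|(u,\nabla u)\|_{L^p(C_{1/2})}\le c\,\|(u,\nabla u)\|_{L^2(C_1)}+c\,\|(F_0,F)\|_{L^p(C_1)},
\]
where $c$ depends only on $d$, $m$, $K$ and $p$.
\end{proposition}

Let $H:=\partial_t-\Delta+1$ act componentwise in $L^2(\R^{1+d})$. Its domain consists of the $v\in L^2$ with $\partial_tv,\nabla v,\nabla^2v\in L^2$. For $\C^{m\times d}$-valued functions $Y$ put
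\[
 SY:=Y+2\nabla H^{-1}\nabla\cdot Y .
\]
The symbol of $S$ is a normal matrix with the eigenvalues $1$ and $(i\tau+1-|\xi|^2)/(i\tau+1+|\xi|^2)$. So $S$ is a contraction on $L^2$. It is bounded on $L^p$, $1<p<\infty$, by the Marcinkiewicz multiplier theorem. The next lemma is a parabolic counterpart of the bound in \cite{AAB}.

\begin{lemma}\label{l-S}
For $p\in{]1,\infty[}$ one has $\|S\|_{\mathcal L(L^p)}\le\max\{p,p'\}-1$.
\end{lemma}

\begin{proof}
The adjoint of $S$ arises from $S$ by reversing time, so we may assume $p<2$. Fix $Y\in L^2\cap L^p$ and $\lambda>0$.

\emph{Step 1: an obstacle decomposition.} Let $\Pi$ be the metric projection of $\C^{m\times d}$ onto the closed ball of radius $\lambda$ around $0$. For $n\in\mathbb N$, the map $\xi\mapsto\Pi(n\xi)$ is the real gradient of a convex function $k_n$ with $0\le k_n(\xi)\le\frac n2|\xi|^2$. The operator $e^{-\tau H}$ is a convolution with a positive measure of mass at most $1$. So Jensen's inequality gives $\int k_n(e^{-\tau H}v)\le\int k_n(v)$. By convexity, $\re\int(v-e^{-\tau H}v)\cdot\overline{\Pi(nv)}\ge0$, and hence
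\begin{equation}\label{e-accr}
 \re\int Hv\cdot\overline{\Pi(nv)}\ge0,\qquad v\in\dom H .
\end{equation}
Since $1-\Pi$ is $1$-Lipschitz, $v\mapsto(H+n)^{-1}(Y+(1-\Pi)(nv))$ is a strict contraction on $L^2$. Its fixed point $v_n$ solves $Hv_n+g_n=Y$, where $g_n:=\Pi(nv_n)$. By \eqref{e-accr}, $\|Hv_n\|_{L^2}^2+\|g_n\|_{L^2}^2\le\|Y\|_{L^2}^2$. Along a subsequence, $v_n\to v$ weakly in $\dom H$ and almost everywhere, and $g_n\to g$ weakly in $L^2$. Thus
\[
 Y=Hv+g,\qquad|g|\le\lambda,\qquad g=\lambda v/|v|\ \text{ on }E:=\{v\ne0\}.
\]
In particular $|E|<\infty$. Letting $n\to\infty$ in \eqref{e-accr} for this $v$, we find $\re\int_E(Y-g)\cdot\overline g\ge0$, whence
\begin{equation}\label{e-E}
 \int_E|Y|\ge\lambda|E| .
\end{equation}
The derivatives $\partial_tv$, $\nabla v$, $\nabla^2v$ vanish almost everywhere on $\{v=0\}$, and $SHv=Hv+2\nabla(\nabla\cdot v)$. Hence $Y=g$ and $SY=Sg$ almost everywhere outside $E$. As $S$ is a contraction on $L^2$,
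\begin{equation}\label{e-Ec}
 \int_{E^c}|Y|^2-|SY|^2\ge\|g\|_{L^2}^2-\lambda^2|E|-\|Sg\|_{L^2}^2\ge-\lambda^2|E| .
\end{equation}

\emph{Step 2: Burkholder's function.} For $a,b\ge0$ define
\[
 \Lambda_\lambda(a,b):=\begin{cases}b^2-a^2,&a+b\le\lambda,\\2\lambda b-\lambda^2,&a+b>\lambda.\end{cases}
\]
The two expressions differ by $(\lambda-b)^2-a^2$. So $\Lambda_\lambda\ge2\lambda b-\lambda^2$ everywhere, and $\Lambda_\lambda\ge b^2-a^2$ if $b\le\lambda$. We use the first bound on $E$ and the second outside $E$. Then \eqref{e-E} and \eqref{e-Ec} yield
\[
 \int\Lambda_\lambda(|SY|,|Y|)\ge0 .
\]
Direct integration shows that
\[
 \int_0^\infty\Lambda_\lambda(a,b)\,\lambda^{p-3}\,d\lambda=\frac2{p(2-p)}\,(a+b)^{p-1}\Bigl(\frac b{p-1}-a\Bigr),
\]
and the integral of the absolute value is at most $c(a+b)^p$. By Fubini's theorem, the right hand side has a nonnegative integral for $(a,b)=(|SY|,|Y|)$. Now Burkholder's inequality \cite[Sec.~8]{Bu},
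\[
 a^p-\frac{b^p}{(p-1)^p}\le p^{2-p}(a+b)^{p-1}\Bigl(a-\frac b{p-1}\Bigr),
\]
gives $\|SY\|_{L^p}\le(p-1)^{-1}\|Y\|_{L^p}=(p'-1)\|Y\|_{L^p}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-local}]
Extend $\mu$ by $1$. For a scalar $\chi\in C_c^\infty(C_1)$, the function $v:=\chi u$ solves $\partial_tv-\nabla\cdot\mu\nabla v+v=\widehat F_0-\nabla\cdot\widehat F$ on $\R^{1+d}$, where
\[
 \widehat F:=\chi F+\mu(u\otimes\nabla\chi),\qquad\widehat F_0:=\chi F_0+(\partial_t\chi+(1-\sigma)\chi)u+(F-\mu\nabla u)\nabla\chi .
\]
With $Y:=(\mu-1)\nabla v-\widehat F$ this becomes
\begin{equation}\label{e-v}
 v=H^{-1}\widehat F_0+H^{-1}\nabla\cdot Y,\qquad\text{so that}\qquad(\mu+1)\nabla v-\widehat F=SY+2\nabla H^{-1}\widehat F_0 .
\end{equation}
Applying $\nu:=(\mu-1)(\mu+1)^{-1}$ to the second identity, we get
\begin{equation}\label{e-beltrami}
 (1-\nu S)Y=(\nu-1)\widehat F+2\nu\nabla H^{-1}\widehat F_0 .
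\end{equation}
The condition on $p$ means that $\frac{K-1}{K+1}(p-1)<1$. By Lemmas~\ref{l-alg} and~\ref{l-S}, the Neumann series for $(1-\nu S)^{-1}$ converges in $\mathcal L(L^{p_1})$ for all $p_1\in[2,p]$.

Let $2\le p_0\le p_1\le p$ with $\frac1{p_0}-\frac1{p_1}<\frac1{d+2}$. The kernels of $H^{-1}$ and $\nabla H^{-1}$ belong to $L^a$ for $1\le a<\frac{d+2}{d+1}$, so both operators map $L^{p_0}$ into $L^{p_1}$. Suppose that $u,\nabla u\in L^{p_0}(C_R)$ for some $R\in{]\frac12,1]}$, and take $\chi$ supported in $C_R$. Then $\widehat F_0,Y\in L^{p_0}$, and the first identity in \eqref{e-v} shows that $u\in L^{p_1}_{\mathrm{loc}}(C_R)$. Therefore the right hand side of \eqref{e-beltrami} lies in $L^2\cap L^{p_1}$, and so does $Y$. The second identity in \eqref{e-v} now gives $\nabla u\in L^{p_1}_{\mathrm{loc}}(C_R)$. Each step comes with the corresponding estimate, and finitely many steps lead from $2$ to $p$.
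\end{proof}

\section{Elliptic and parabolic regularity}\label{s-reg}

\subsection{Maximal parabolic regularity}

We can now prove our main theorem.

\begin{theorem}\label{t-main}
Let Assumptions~\ref{a-hardy} and~\ref{a-chart} be satisfied, and suppose that
\begin{equation}\label{e-range}
 \theta(p)<\frac1K\min\Bigl\{\delta(\Omega,D),\frac1{2\kappa}\Bigr\}.
\end{equation}
Then, for every $\mu$ of class $K$ on $\R\times\Omega$, the operator
\[
 \partial_t-\nabla\cdot\mu\nabla+1:\E_p\to L^p(\R;W^{-1,p}_D)
\]
is a topological isomorphism, and the norm of its inverse is bounded independently of $\mu$. If $\Gamma$ is flat, this holds whenever $\theta(p)<\delta(\Omega,D)/K$.
\end{theorem}

\begin{proof}
The last statement follows from the first, since $\delta\le\frac12$. Let $F_0,F$ be bounded with bounded support, and let $u$ be the energy solution of $\calP_\mu u=F_0-\nabla\cdot F$. We claim that
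\begin{equation}\label{e-apriori}
 u\in L^p(\R;W^{1,p}_D),\qquad\|(u,\nabla u)\|_{L^p(\Sigma)}\le c\,\|(F_0,F)\|_{L^p(\Sigma)} .
\end{equation}

Let first $p>2$. By Lemma~\ref{l-chart}, and because $\theta(p)<1/(2\kappa K)$, Proposition~\ref{p-local} applies to each $u\circ\Psi_j$. Transforming back, we obtain
\[
 \int_{Q_j}h^p\le c|Q_j|\Bigl(\frac1{|Q_j|}\int_{Q_j^*}h^2\Bigr)^{p/2}+c\int_{Q_j^*}|F_0|^p+|F|^p .
\]
Each $Q_j^*$ is covered by a bounded number of cylinders $Q_i$ of comparable measure, and each $Q_i$ is used a bounded number of times. By Definition~\ref{d-delta} there is a $q>2$ with $\theta(p)<\theta(q)/K$ for which \eqref{e-green} holds. So we may sum over $j$ and apply Theorem~\ref{t-key}. The result is $\|h\|_{L^p(\Sigma)}\le c\|(F_0,F)\|_{L^p(\Sigma)}$, which implies \eqref{e-apriori} by Lemma~\ref{l-member}.

The case $p=2$ is Lions' theorem. Let $p<2$. Reversing time, we see that \eqref{e-apriori} holds with the exponent $p'$ for the adjoint operator $\calP_\mu^*:=-\partial_t+\calA_{\mu^*}+1$. Let $v$ be the energy solution of $\calP_\mu^*v=F_0^*-\nabla\cdot F^*$, with bounded data of bounded support. Then
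\[
 \Bigl|\int_\Sigma u\cdot\overline{F_0^*}+\nabla u\cdot\overline{F^*}\Bigr|=\Bigl|\int_\Sigma F_0\cdot\overline v+F\cdot\nabla\overline v\Bigr|\le c\,\|(F_0,F)\|_{L^p}\|(F_0^*,F^*)\|_{L^{p'}} .
\]
Since $W^{1,2}_D\subset W^{1,p}_D$, this proves \eqref{e-apriori}.

The equation and \eqref{e-apriori} bound $u$ in $\E_p$. By density, $\calP_\mu$ is onto $L^p(\R;W^{-1,p}_D)$, with a uniform bound for suitable preimages. In the same way $\calP_\mu^*$ maps $\E_{p'}$ onto $L^{p'}(\R;W^{-1,p'}_D)$. Integration by parts then shows that $\calP_\mu$ is injective on $\E_p$.
\end{proof}

By construction, $\calP_\mu^{-1}$ is causal, and it yields the energy solution whenever $F_0,F\in L^2\cap L^p$.

\begin{corollary}\label{c-ivp}
Let $p$ satisfy \eqref{e-range}, let $I={]0,t_1[}$ be a bounded interval, and let $\mu$ be of class $K$ on $I\times\Omega$. For each $f\in L^p(I;W^{-1,p}_D)$ the problem
\[
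 u'-\nabla\cdot\mu\nabla u=f,\qquad u(0)=0,
\]
has exactly one solution in $L^p(I;W^{1,p}_D)\cap W^{1,p}(I;W^{-1,p}_D)$.
\end{corollary}

\begin{proof}
Extend $f$ by $0$ and $\mu$ by $1$. By causality, $e^t\calP_\mu^{-1}(e^{-t}f)$ is a solution. If $u$ is a solution for $f=0$, reflect $e^{-t}u$ at $t_1$ and extend it by zero. This gives $v\in\E_p$ with $\calP_\mu v=0$ for $t<t_1$, so $u=0$.
\end{proof}

\subsection{Elliptic operators and analytic semigroups}

From now on $\mu$ does not depend on time.

\begin{theorem}\label{t-ell}
Let $p$ satisfy \eqref{e-range} and let $\mu$ be of class $K$ on $\Omega$. Then
\[
 -\nabla\cdot\mu\nabla+1+\lambda:W^{1,p}_D\to W^{-1,p}_D
\]
is a topological isomorphism for $\re\lambda\ge0$, and its inverse is bounded uniformly in $\lambda$ and $\mu$. The operator $\nabla\cdot\mu\nabla$ with domain $W^{1,p}_D$ generates an analytic semigroup on $W^{-1,p}_D$. It has maximal $L^r$-regularity on bounded intervals for all $r\in{]1,\infty[}$.
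\end{theorem}

\begin{proof}
By duality it suffices to prove the first assertion for $p\ge2$, where injectivity is clear. Let $\re\lambda>0$ and $f\in W^{-1,p}_D$, and let $u\in W^{1,2}_D$ be the Lax--Milgram solution of $(\calA_\mu+1+\lambda)u=f$. The function $e^{-\lambda|t|}u$ belongs to $\E_2$, and its image under $\calP_\mu$ equals $e^{\lambda t}f$ for $t<0$. By causality it coincides for $t<0$ with $\calP_\mu^{-1}(1_{\{t<0\}}e^{\lambda t}f)$. So Theorem~\ref{t-main} gives $u\in W^{1,p}_D$ and
\[
 \|e^{\lambda t}\|_{L^p(]-\infty,0[)}\|u\|_{W^{1,p}_D}\le c\,\|e^{\lambda t}\|_{L^p(]-\infty,0[)}\|f\|_{W^{-1,p}_D}.
\]
Thus the inverse is bounded uniformly for $\re\lambda>0$, and a Neumann series extends this to $\re\lambda=0$. Next,
\[
 \lambda(\calA_\mu+1+\lambda)^{-1}=1-(\calA_\mu+1)(\calA_\mu+1+\lambda)^{-1}
\]
is uniformly bounded on $W^{-1,p}_D$, which is the criterion for an analytic semigroup. Maximal regularity holds for $r=p$ by Corollary~\ref{c-ivp}, and it is independent of $r$, see \cite{Do}.
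\end{proof}

\subsection{Optimality}

The following examples are variants of those of Meyers \cite{Me} and Shamir \cite{Sha}. We write $(r,\varphi)$ for polar coordinates in the first two variables and $x''$ for the remaining ones.

\begin{proposition}\label{p-sharp}
Let $x_0\in\overline\Omega$ be in one of the following situations, with coordinates centred at $x_0$ and $0<\omega<2\pi$.
\begin{enumerate}
\item $x_0\in\Omega$. Put $\beta:=1$.
\item Near $x_0$, $\Omega$ is the wedge $\{0<\varphi<\omega\}$, and both faces belong to $D$. Put $\beta:=\pi/\omega$.
\item Near $x_0$, $\Omega$ is this wedge, and $D$ is the closed face $\{\varphi=0\}$. Put $\beta:=\pi/(2\omega)$.
\end{enumerate}
Let $K>\beta$. Then there is a real symmetric $\mu$ of class $K$ such that $\calA_\mu+1:W^{1,p}_D\to W^{-1,p}_D$ is not an isomorphism for any $p$ with $\theta(p)\ge\beta/(2K)$.

Suppose that $K>1$ and that the above situation is only reached after a $C^1$-diffeomorphism with derivative $1$ at $x_0$. Then such a $\mu$ exists for each given $p$ with $\theta(p)>\beta/(2K)$.
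\end{proposition}

\begin{proof}
It is enough to consider $m=1$ and, by duality, $p>2$. Near $x_0$ let $\mu$ have the eigenvalue $K$ in the direction of $\nabla r$ and the eigenvalue $K^{-1}$ on its orthogonal complement. Elsewhere put $\mu=1$. The function
\[
 u:=r^{\beta/K}\sin(\beta\varphi)
\]
solves $K(u_{rr}+r^{-1}u_r)+K^{-1}r^{-2}u_{\varphi\varphi}=0$ and satisfies the boundary conditions. Its flux through $\{r=\eta\}$ tends to zero with $\eta$, so it is a weak solution near $x_0$. Let $\chi=\chi_1(r)\chi_2(x'')$ be a smooth cut-off function with small support which equals $1$ near $x_0$. Then $\chi u\in W^{1,2}_D$ by Lemma~\ref{l-member}, and
\[
 (\calA_\mu+1)(\chi u)=\chi u-\mu\nabla u\cdot\nabla\chi-\nabla\cdot(u\,\mu\nabla\chi).
\]
These data are bounded, because $\mu\nabla u$ has no $x''$-component and $\nabla\chi_1$ vanishes near $r=0$. But $|\nabla u|\approx r^{\beta/K-1}$ is locally in $L^p$ only if $\theta(p)<\beta/(2K)$. Since solutions are unique in $W^{1,2}_D$, the operator is not onto for the other values of $p$.

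For the last statement, pull back the example for some $K'<K$ close to $K$. The resulting coefficient function is real and symmetric, and it is of class $K$ in a small neighbourhood of $x_0$.
\end{proof}

Thus, for flat $\Gamma$, the range $\theta(p)<\delta/K$ is exact for all $K$ whenever $\delta=\frac12$ or $\delta$ is the number $\beta/2$ of some edge. The same is then true for Theorem~\ref{t-main}, since it implies Theorem~\ref{t-ell}.

\section{Applications}\label{s-appl}

By Section~\ref{s-reg}, a regularity result for the Laplacian now carries over to all systems with measurable coefficients. Let us say that $p$ is \emph{$K$-admissible} if the conclusions of Theorem~\ref{t-main}, Corollary~\ref{c-ivp} and Theorem~\ref{t-ell} hold for all $\mu$ of class $K$.

\begin{corollary}\label{c-lip}
Let $\Omega$ be a bounded domain whose boundary is locally a Lipschitz graph, and let $D=\partial\Omega$. Then $p$ is $K$-admissible if
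\[
 \frac{6K}{3K+1}\le p\le\frac{6K}{3K-1}\quad(d\ge3),\qquad\frac{4K}{2K+1}\le p\le\frac{4K}{2K-1}\quad(d=2).
\]
\end{corollary}

\begin{proof}
Jerison and Kenig \cite[Thm.~0.5]{JK} proved that $\Delta:W^{1,q}_0\to W^{-1,q}$ is an isomorphism for some $q>3$, and for some $q>4$ if $d=2$. So $\delta>\frac16$ and $\delta>\frac14$, respectively. Moreover, $\Gamma=\emptyset$ is flat.
\end{proof}

\begin{exmp}\label{x-sector}
Let $\Omega=\{0<r<1,\ 0<\varphi<\omega\}\times{]0,1[}^{d-2}$ with $\pi\le\omega<2\pi$, and $D=\partial\Omega$. The substitution $\varphi\mapsto\pi\varphi/\omega$ maps $\Omega$ onto a convex domain. It turns $1-\Delta$ into $\calA_\mu+\omega/\pi$, with $\mu$ of class $\omega/\pi$. Bounded convex domains have $\delta=\frac12$ by \cite{Fr}, so Theorem~\ref{t-ell} gives $\delta(\Omega,D)\ge\pi/(2\omega)$. A second application, now on $\Omega$, and Proposition~\ref{p-sharp} show that $p$ is $K$-admissible if and only if $\theta(p)<\pi/(2\omega K)$.

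Hence the factor $1/K$ is attained in every dimension, for every $K$ and for every $\delta\in{]\frac14,\frac12]}$. Letting $\omega\to2\pi$, one also sees that the planar interval in Corollary~\ref{c-lip} cannot be enlarged.
\end{exmp}

\begin{corollary}\label{c-zaremba}
Let $\Omega$ be a bounded $C^1$-domain, and let $D$ and $\Gamma$ be separated by a nonempty $C^1$-hypersurface of $\partial\Omega$. Then $p$ is $K$-admissible if
\[
 \frac{4K}{2K+1}<p<\frac{4K}{2K-1},
\]
and it is not $K$-admissible if it lies outside the closure of this interval. In particular, there is a $K$-admissible $p>3$ if and only if $K^2<9/4$.
\end{corollary}

\begin{proof}
By \cite[Thm.~2.5]{CDL}, $1-\Delta$ is an isomorphism for $\frac43<q<4$. So $\delta\ge\frac14$, and $\Gamma$ is flat by Remark~\ref{r-geom}. For $K>1$ the negative statement is Proposition~\ref{p-sharp}(3) with $\omega=\pi$. Combined with Theorem~\ref{t-ell}, it forces $\delta\le\frac14$, which settles $K=1$.
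\end{proof}

Gr\"oger's theorem was formulated for nonlinear operators. They are covered in the same range.

\begin{corollary}
Let $a:\Omega\times\C^{m\times d}\to\C^{m\times d}$ be a Carath\'eodory function with $a(x,0)=0$ and
\[
 |a(x,\xi)-a(x,\eta)-K_+(\xi-\eta)|\le K_-|\xi-\eta| .
\]
If $p\ge2$ satisfies \eqref{e-range}, then $u\mapsto-\nabla\cdot a(\cdot,\nabla u)+u$ is a bi-Lipschitz map from $W^{1,p}_D$ onto $W^{-1,p}_D$.
\end{corollary}

\begin{proof}
For $p=2$ the map is Lipschitz and strongly monotone, hence bijective. Given $u,v\in W^{1,2}_D$, put $\xi:=\nabla(u-v)$ and
\[
 \mu\zeta:=K_+\zeta+\frac{\zeta\cdot\overline\xi}{|\xi|^2}\bigl(a(\cdot,\nabla u)-a(\cdot,\nabla v)-K_+\xi\bigr),
\]
with $\mu:=K_+$ where $\xi=0$. Then $\mu$ is of class $K$ and $\mu\xi=a(\cdot,\nabla u)-a(\cdot,\nabla v)$. Apply Theorem~\ref{t-ell} to $u-v$; the case $v=0$ gives surjectivity.
\end{proof}

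\section{Concluding remarks}

\begin{rem}
\begin{enumerate}
\item The proofs use the Laplacian only through \eqref{e-green}. So $\delta$ may be replaced in \eqref{e-range} by the supremum $\delta^*\ge\delta$ of $\theta(q)$ over all $q$ with this property. For flat $\Gamma$, the case $K=1$ shows that $\delta^*=\delta$. Gradient estimates for all systems thus follow from the boundedness of one positive scalar operator, which can be checked by means of supersolutions.
\item For $D=\emptyset$ one has $\delta^*=\frac12$, and the range becomes $\theta(p)<1/(2\kappa K)$. We do not know whether the term $1/(2\kappa)$ can be dropped from \eqref{e-range} for rough Neumann boundaries. Our weights rely on Hardy's inequality and do not detect singularities that arise away from $D$.
\item For the class of all Lipschitz domains in dimension $d\ge3$, Corollary~\ref{c-lip} and Example~\ref{x-sector} place the best bound for $\theta(p)$ between $\frac1{6K}$ and $\frac1{4K}$. Its exact value for $K>1$ remains open.
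\item We have assumed pointwise ellipticity and a common Dirichlet part for all components. Systems that are only coercive in the integrated sense of \cite[Sec.~6]{HJKR} are not covered.
\end{enumerate}
\end{rem}

\begin{thebibliography}{99}

\bibitem{AAB} A.~Agazzi, K.~Astala, R.~Ba\~nuelos, G.~Bruno, G.~Cassese, D.~Faraco, A.~Guerra et al., \emph{Sharp higher integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors transform}, arXiv:2609.28311.

\bibitem{Ag} S.~Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton Univ. Press, 1982.

\bibitem{As} K.~Astala, \emph{Area distortion of quasiconformal mappings}, Acta Math. 173 (1994), 37--60.

\bibitem{BM} A.~Baernstein II, S.~Montgomery-Smith, \emph{Some conjectures about integral means of $\partial f$ and $\overline\partial f$}, in: Complex analysis and differential equations (Uppsala, 1997), Uppsala Univ., 1999, 92--109.

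\bibitem{BE} S.~Bechtel, M.~Egert, \emph{Interpolation theory for Sobolev functions with partially vanishing trace on irregular open sets}, J. Fourier Anal. Appl. 25 (2019), 2733--2781.

\bibitem{BMMM} K.~Brewster, D.~Mitrea, I.~Mitrea, M.~Mitrea, \emph{Extending Sobolev functions with partially vanishing traces from locally $(\varepsilon,\delta)$-domains and applications to mixed boundary problems}, J. Funct. Anal. 266 (2014), 4314--4421.

\bibitem{BSD} \emph{The Br\'ezis--Strauss decomposition and its applications}, preprint, arXiv:2612.06870.

\bibitem{Bu} D.~L.~Burkholder, \emph{Explorations in martingale theory and its applications}, Lecture Notes in Math. 1464, Springer, 1991, 1--66.

\bibitem{CDL} J.~Choi, H.~Dong, Z.~Li, \emph{Optimal regularity for a Dirichlet-conormal problem in Reifenberg flat domain}, Appl. Math. Optim. 83 (2021), 1547--1583; arXiv:1904.00545.

\bibitem{CJR} R.~Coifman, P.~W.~Jones, J.~L.~Rubio de Francia, \emph{Constructive decomposition of BMO functions and factorization of $A_p$ weights}, Proc. Amer. Math. Soc. 87 (1983), 675--676.

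\bibitem{DFP} B.~Devyver, M.~Fraas, Y.~Pinchover, \emph{Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon}, J. Funct. Anal. 266 (2014), 4422--4489.

\bibitem{DER} K.~Disser, A.~F.~M.~ter Elst, J.~Rehberg, \emph{On maximal parabolic regularity for non-autonomous parabolic operators}, J. Differential Equations 262 (2017), 2039--2072.

\bibitem{DKR} K.~Disser, H.-C.~Kaiser, J.~Rehberg, \emph{Optimal Sobolev regularity for linear second-order divergence elliptic operators occurring in real-world problems}, SIAM J. Math. Anal. 47 (2015), 1719--1746.

\bibitem{Do} G.~Dore, \emph{Maximal regularity in $L^p$ spaces for an abstract Cauchy problem}, Adv. Differential Equations 5 (2000), 293--322.

\bibitem{EHR} M.~Egert, R.~Haller-Dintelmann, J.~Rehberg, \emph{Hardy's inequality for functions vanishing on a part of the boundary}, Potential Anal. 43 (2015), 49--78; arXiv:1405.6167.

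\bibitem{Fr} S.~J.~Fromm, \emph{Potential space estimates for Green potentials in convex domains}, Proc. Amer. Math. Soc. 119 (1993), 225--233.

\bibitem{Gr} K.~Gr\"oger, \emph{A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations}, Math. Ann. 283 (1989), 679--687.

\bibitem{HJKR} R.~Haller-Dintelmann, A.~Jonsson, D.~Knees, J.~Rehberg, \emph{Elliptic and parabolic regularity for second order divergence operators with mixed boundary conditions}, arXiv:1310.3679.

\bibitem{IS} T.~Iwaniec, C.~Sbordone, \emph{Quasiharmonic fields}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001), 519--572.

\bibitem{JK} D.~Jerison, C.~E.~Kenig, \emph{The inhomogeneous Dirichlet problem in Lipschitz domains}, J. Funct. Anal. 130 (1995), 161--219.

\bibitem{LN} F.~Leonetti, V.~Nesi, \emph{Quasiconformal solutions to certain first order systems and the proof of a conjecture of G.~W.~Milton}, J. Math. Pures Appl. 76 (1997), 109--124.

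\bibitem{Li} G.~M.~Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{LM} J.-L.~Lions, E.~Magenes, \emph{Non-homogeneous boundary value problems and applications I}, Springer, 1972.

\bibitem{Me} N.~G.~Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.

\bibitem{Mo} J.~Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. 17 (1964), 101--134.

\bibitem{Ou} E.~M.~Ouhabaz, \emph{Analysis of heat equations on domains}, Princeton Univ. Press, 2005.

\bibitem{OSS} Y.~Ouyang, D.~Spector, C.~B.~Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\mathbb R^n$}, arXiv:2608.18068.

\bibitem{Sha} E.~Shamir, \emph{Regularization of mixed second-order elliptic problems}, Israel J. Math. 6 (1968), 150--168.

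\bibitem{She} Z.~Shen, \emph{Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators}, Ann. Inst. Fourier 55 (2005), 173--197.

\bibitem{Sn} I.~Ya.~Sneiberg, \emph{Spectral properties of linear operators in interpolation families of Banach spaces}, Mat. Issled. 9 (1974), 214--229.

\end{thebibliography}

\end{document}
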